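\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\RM}{\ov{R}_M}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}

\title{A Short Proof of the Curvature Estimate in\\
Asymptotically Flat Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finster and Kraus bounded the curvature of an asymptotically flat space-time
along a space-like hypersurface, outside an exceptional set, in terms of the
ADM energy. We give a short proof which uses a single Witten spinor and needs
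no estimate for its size or for its second derivatives. The resulting
inequality is stronger: the auxiliary parameter of the original theorem, the
condition imposed on it, and one of the three terms disappear. We also show by
examples that two misprints in the original statement have to be corrected.
\end{abstract}

\section{Introduction}
An isolated gravitating system is described by a Lorentzian manifold $(N,g)$
of signature $(-+++)$ together with a space-like hypersurface $M$ which looks
Euclidean at large distances. We assume that $N$ is smooth, time-oriented and
spin, and that it satisfies the {\em dominant energy condition}: the Einstein
tensor $G$ obeys $G(u,w)\geq 0$ for all future-directed causal vectors $u,w$.
The hypersurface is taken connected, complete and without boundary. We write
$\nu$ for its future unit normal, $g$ for its metric, $\mu$ for its volume
measure, and $h(X,Y)=-g(X,\ov{\nabla}_Y\nu)$ for its second fundamental form.
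The connection and curvature of $N$ are $\ov{\nabla}$ and $\ov{R}$, those of
$M$ are $\nabla$ and $R$.

\begin{Def}\label{defaf}
We call $M$ {\bf asymptotically flat} if the complement of a compact set
carries coordinates $x$, ranging over the exterior of a ball in $\R^3$, in
which
\[ \partial^\kappa (g_{ij}-\delta_{ij}) = \OO(r^{-1-|\kappa|})
\quad (|\kappa|\leq 2)\,, \qquad
\partial^\kappa h_{ij} = \OO(r^{-2-|\kappa|}) \quad (|\kappa|\leq 1)\,, \]
where $r=|x|$. Its {\bf ADM energy}, which we assume to be finite, is the
following limit of integrals over coordinate spheres,
\[ E \;=\; \frac{1}{16\pi}\,\lim_{\rho\to\infty} \sum_{i,j=1}^3 \int_{S_\rho}
(\partial_j g_{ij}-\partial_i g_{jj})\: d\Omega^i\;. \]
\end{Def}
We work in orthonormal frames $e_0=\nu,e_1,e_2,e_3$ along $M$, with Latin
indices running from $1$ to $3$ and Greek indices from $0$ to $3$. The
quantity to be estimated is the restriction $\RM$ of the curvature of $N$ to
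$M$, with norm $|\RM|^2=\sum (\ov{R}_{ij\alpha\beta})^2$. We
set\footnote{Here $\RM$ is a two-form on $M$ with values in $\Lambda^2T^*N$,
and $\ov{\nabla}\,\RM$ is its covariant derivative along $M$. Using the
components $(\ov{\nabla}_l\ov{R})_{ij\alpha\beta}$ instead changes $Q$ at most
by a numerical factor. Indeed, the difference is bilinear in $h$ and $\ov{R}$,
and the energy condition bounds $G$, hence also the remaining components
$\ov{R}_{0i0j}$, by a multiple of $|\RM|$.}
\[ Q \;=\; |\ov{\nabla}\,\RM|+|h|\,|\RM|\;,\qquad
k \;=\; \inf_\Omega \frac{\mbox{area}(\partial\Omega)}{\mu(\Omega)^{2/3}}\;, \]
where $\Omega$ runs over the smooth bounded domains of $M$. Thus $k$ is the
isoperimetric constant.

By the positive energy theorem~\cite{SY, W, PT}, $E$ is non-negative and
vanishes only if $\RM$ does. One would like a quantitative form of the last
statement. For $h\equiv 0$, Bray and Finster~\cite{BF} obtained an $L^2$-bound
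for the curvature outside a set of small volume, and Finster and
Kath~\cite{FKa} extended it to all dimensions. Later work on this case includes
Finster's estimates with an exceptional set of small area~\cite{F} and the
stability theorems of Dong and Song~\cite{DS1, DS2}. The estimate for general
$h$ is due to Finster and Kraus~\cite[Theorem~1.3]{FKr}. The survey~\cite{FN}
notes that $h$ enters this theorem in a complicated way and suggests that a
better method might simplify it. We prove the following.

\begin{Thm}\label{main}
Let $M\subset N$ be asymptotically flat. There is an open set $U\subset M$ with
\[ \mu(U)^{\frac13} \;\leq\; \frac{c_1}{k^2}\,\big(4\pi E+\|h\|_2^2\big) \]
such that for every bounded non-negative function $\eta\in C^2(M)$,
\begin{equation}\label{mainest}
\int_{M\setminus U}\eta\,|\RM|^2\,d\mu \;\leq\;
c_2\,\sup_M\big(|\Delta\eta|+\eta\,|\RM|\big)\,E
\:+\: c_3\,\|\eta\,Q\|_2\,\sqrt{E}\;.
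\end{equation}
The constants $c_1,c_2,c_3$ are numerical.
\end{Thm}
The boundedness of $\eta$ is only a convenience, see Remark~\ref{unbounded}.
The Gauss and Codazzi equations give, with a numerical constant $c$,
\begin{equation}\label{gc}
|\RM| \;\leq\; c\,\big(|R|+|h|^2+|\nabla h|\big)\;.
\end{equation}
Hence the theorem of Finster and Kraus follows by enlarging the right sides.

\begin{Cor}\label{cor}
There are numerical constants $c_1,\ldots,c_4$ such that for every $L\geq 3$
the above set $U$ satisfies
\begin{equation}\label{fkvol}
\mu(U)^{\frac13} \;\leq\; c_1\,\frac{L^6}{k^2}\,\big(4\pi E+\|h\|_2^2\big)
\end{equation}
and, for every positive test function $\eta\in C^2(M)$,
\begin{align}
\int_{M\setminus U}\eta\,|\RM|^2\,d\mu \;\leq\;\;&
c_2\,\sup_M\Big(|\Delta\eta|+|\nabla\eta||h|
+\eta\,(|R|+|h|^2+|\nabla h|)\Big)\,E \nonumber\\
&+c_3\,L\,\|\eta\,Q\|_2\,\sqrt{E} \label{fkest}\\
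&+c_4\,\frac{\sqrt{L+1}}{k}\,(\sup_M\eta)\,
\sqrt{\big\||h|^2+|\nabla h|\big\|_{6/5}}\;\|Q\|_{12/5}\,\sqrt{E}\;. \nonumber
\end{align}
\end{Cor}
In~\cite{FKr}, the parameter $L$ must in addition satisfy
\begin{equation}\label{Lcond}
(L^\alpha-1)^2 \;\geq\; C\,\frac{4\pi E+\|h\|_2}{k^2\,(k+24\|h\|_3)^2}\,
\big\||h|^2+|\nabla h|\big\|_3\;,\qquad \alpha=\frac{k}{k+24\|h\|_3}\;,
\end{equation}
a condition which we do not need. Corollary~\ref{cor} also corrects three
misprints, which recur in~\cite{FN}. The printed statement has $\mu(U)$ in
place of $\mu(U)^{1/3}$, it has $\sup_M(\eta Q)$ in place of $\|\eta Q\|_2$,
and it has the exponent $5/12$ in place of $12/5$. The corrected expressions
are the ones which the argument of~\cite{FKr} produces (see Lemma~4.2 there,
and the use of H\"older's inequality in Lemma~6.1), and the first two agree
with~\cite{BF}. The exponent is irrelevant for us, because we may omit the last
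term altogether. The other two corrections cannot be avoided: we show in the
appendix that the statement is false without either of them.

The proof in~\cite{FKr} first bounds the volume of the set where a Witten
spinor $\psi$ is large, and then controls $|\psi|$ on this set with a barrier
solving a Poisson equation. It recovers the curvature from an operator formed
of four Witten spinors, and it estimates their second derivatives by a Bochner
formula. We use none of these steps. The curvature applied to $\psi$ is the
exterior derivative of $\ov{\nabla}\psi$, and $\ov{\nabla}\psi$ is small in
$L^2$. We therefore pair this identity with a test form and move the
derivative onto the test form. This leaves room for a cutoff function which
depends on $\psi$ itself. We let it vanish unless $\psi$ is close to a unit
spinor fixed by $\nu$. On its support, $\psi$ is bounded by construction, and
it detects every component of $\RM$. The ideas of reading off the curvature
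from a Witten spinor and of measuring the exceptional set with the Sobolev
inequality are taken from~\cite{BF}.

\section{Basic Facts about Witten Spinors}
This section fixes the notation and states the two classical results which we
use. For the spinor formulas we refer to~\cite{PT}. We write $a\lesssim b$ if
$a\leq c\,b$ with a numerical constant $c$.

Let $\Sigma$ be the spinor bundle of $N$ restricted to $M$, with the positive
definite scalar product $(\cdot,\cdot)$ determined by $\nu$. Norms and scalar
products of spinor-valued tensors are formed by summing over all indices.
Acting by Clifford multiplication, the vectors $\nu,e_1,e_2,e_3$ anticommute
and satisfy
\begin{equation}\label{cliff}
\nu^*=\nu\,,\quad \nu^2=1\,,\qquad e_i^*=-e_i\,,\quad e_i^2=-1\,.
\end{equation}
The Levi-Civita connection of $M$ induces a connection $\nabla$ on $\Sigma$
for which the scalar product, the Clifford multiplication and the operator
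$\nu$ are parallel. The spin connection of $N$ is
\begin{equation}\label{conn}
\ov{\nabla}_i=\nabla_i+H_i\,,\qquad H_i=\frac12\sum_j h_{ij}\,\nu\, e_j\,.
\end{equation}
By~(\ref{cliff}), the $H_i$ are Hermitian and
$\sum_i|H_i\phi|^2=\frac14|h|^2|\phi|^2$. The curvature of $\ov{\nabla}$ on
$\Sigma$ is the two-form
\begin{equation}\label{curv}
F_{ij}=X_{ij}+Y_{ij}\,,\qquad
X_{ij}=\frac12\sum_{l<m}\ov{R}_{ijlm}\,e_l\, e_m\,,\quad
Y_{ij}=-\frac12\sum_l\ov{R}_{ij0l}\,\nu\, e_l\,.
\end{equation}
The same formula expresses $\nabla F$ through $\nabla\RM$, where $\nabla$ is
extended to $TN|_M$ by $\nabla\nu=0$. On $TN|_M$ the difference of
$\ov{\nabla}$ and $\nabla$ is given by $h$, and therefore
\begin{equation}\label{dF}
|(\nabla F)\,\phi| \;\lesssim\; |\nabla\RM|\,|\phi| \;\lesssim\; Q\,|\phi|\;.
\end{equation}

Orthonormalizing the coordinate frame trivializes $\Sigma$ over the asymptotic
end. In this trivialization $\nu$ is a constant matrix with eigenvalues
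$\pm1$.

\begin{Thm}[Witten~\cite{W}, Parker and Taubes~\cite{PT}]\label{witten}
For every constant spinor $\psi_0$ with $|\psi_0|=1$ there is a smooth section
$\psi$ of $\Sigma$ such that $|\psi-\psi_0|\to0$ as $r\to\infty$, and such
that the one-form $\omega=\ov{\nabla}\psi$ on $M$ satisfies
\begin{equation}\label{energy}
\|\omega\|_2^2 \;\leq\; 8\pi E\;.
\end{equation}
\end{Thm}
The section $\psi$ is the {\em Witten spinor}, the solution of
$\sum_i e_i\ov{\nabla}_i\psi=0$ with limit $\psi_0$. Witten's identity gives
$\|\omega\|_2^2\leq4\pi(E+|P|)$ and $|P|\leq E$, where $P$ is the ADM momentum.
The Dirac equation plays no further role in this paper.

The second result is the Federer-Fleming inequality
$k\,\|u\|_{3/2}\leq\|\nabla u\|_1$ for Lipschitz functions $u$ of compact
support (see~\cite[Chapter~IV]{C}). Taking $u=f^4$ and applying the Schwarz
inequality, one obtains for Lipschitz functions $f$ of compact support
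\begin{equation}\label{sob}
\|f\|_6 \;\leq\; \frac4k\,\|\nabla f\|_2\;.
\end{equation}

\section{Estimates of the Cutoff Function}
We fix a constant unit spinor with $\nu\,\psi_0=\psi_0$ and let $\psi$ and
$\omega$ be as in Theorem~\ref{witten}. For $x\in M$ we set
\[ Z_x=\{\phi\in\Sigma_x \::\: \nu\,\phi=\phi,\ |\phi|=1\}\,,\qquad
d(x)=\mbox{dist}\big(\psi(x),Z_x\big)\,. \]
The {\bf cutoff function} and the {\bf exceptional set} are defined by
\[ \chi=\max(1-2d,\,0)\,,\qquad U=\{\chi<\tfrac12\}\,. \]
Note that $0\leq\chi\leq1$, and that $\chi\to1$ at infinity by the choice of
$\psi_0$.

\begin{Lemma}\label{cutoff}
On the set $\{\chi>0\}$ we have $|\psi|\leq\frac32$ and
$|\nabla\psi|\leq|\omega|+|h|$. The function $\chi$ is locally Lipschitz, and
$|\nabla\chi|\leq2\,(|\omega|+|h|)$ almost everywhere on $M$.
\end{Lemma}
\Proof If $\chi>0$, then $|\psi|\leq1+d\leq\frac32$, and~(\ref{conn}) gives
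$|\nabla\psi|\leq|\omega|+\frac34|h|$. Parallel transport with respect to
$\nabla$ is isometric and maps the sets $Z_x$ onto each other. Hence along any
curve, $d$ changes at most by the integral of $|\nabla\psi|$. Thus $d$ is
locally Lipschitz with $|\nabla d|\leq|\nabla\psi|$. This proves the bound for
$\nabla\chi$ on $\{\chi>0\}$, and on $\{\chi=0\}$ the gradient vanishes almost
everywhere. \QED

\begin{Lemma}\label{volume}
The exceptional set satisfies
$\mu(U)^{\frac13}\lesssim k^{-2}\,(4\pi E+\|h\|_2^2)$.
\end{Lemma}
\Proof The function $f=\max(\frac34-\chi,\,0)$ has compact support and exceeds
$\frac14$ on $U$. By~(\ref{sob}), Lemma~\ref{cutoff} and~(\ref{energy}),
\[ \mu(U)^{\frac13} \;\leq\; 16\,\|f\|_6^2
\;\leq\; \frac{2^8}{k^2}\,\|\nabla\chi\|_2^2
\;\leq\; \frac{2^{11}}{k^2}\,\big(8\pi E+\|h\|_2^2\big)\;. \]
\QED

\section{A Pointwise Estimate of the Curvature Tensor}
The splitting $F=X+Y$ in~(\ref{curv}) already appears in~\cite[Lemma~3.1]{BF}.
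On a general spinor the two parts may cancel, and the lower bound obtained
there involves only the difference of their norms. Near $Z_x$ no such
cancellation occurs.

\begin{Lemma}\label{pointwise}
On the set $\{\chi>0\}$ we have $\frac1{10}\,|\RM|\leq|F\psi|\leq|\RM|$.
\end{Lemma}
\Proof By~(\ref{cliff}), the three operators $e_le_m$ with $l<m$ anticommute,
are skew-Hermitian and have square $-1$. The three operators $\nu e_l$
anticommute, are Hermitian and have square $1$. Hence
$X_{ij}^*X_{ij}=\frac14\sum_{l<m}(\ov{R}_{ijlm})^2$ and
$Y_{ij}^*Y_{ij}=\frac14\sum_l(\ov{R}_{ij0l})^2$, so that for every spinor
$\phi$,
\[ |X\phi|^2+|Y\phi|^2=\tfrac18\,|\RM|^2\,|\phi|^2
\qquad\mbox{and thus}\qquad |F\phi|\leq\tfrac12\,|\RM|\,|\phi|\;. \]
Since $|\psi|\leq\frac32$, the upper bound follows.

For the lower bound we choose $\phi\in Z_x$ with $|\psi(x)-\phi|\leq\frac12$.
The operator $\nu$ commutes with $X_{ij}$ and anticommutes with $Y_{ij}$.
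Therefore $X_{ij}\phi$ and $Y_{ij}\phi$ lie in different eigenspaces of $\nu$
and are orthogonal. It follows that $|F\phi|^2=\frac18|\RM|^2$, and
\[ |F\psi| \;\geq\; |F\phi|-|F(\psi-\phi)|
\;\geq\; \Big(\frac1{\sqrt8}-\frac14\Big)|\RM| \;\geq\; \frac1{10}\,|\RM|\;. \]
\QED

\section{Integration by Parts in the Ricci Identity}
Let $\eta$ be as in Theorem~\ref{main}. We abbreviate
\[ A=\sup_M\big(|\Delta\eta|+\eta\,|\RM|\big)\,,\qquad B=\|\eta\,Q\|_2\,, \]
and we may assume that both numbers are finite.

\begin{Lemma}\label{parts}
$\displaystyle\int_M\eta\,\chi\,|F\psi|^2\,d\mu\;\lesssim\; A\,E+B\sqrt{E}$.
\end{Lemma}
\Proof For large $\rho$, let $\zeta:M\to[0,1]$ be a smooth function which
equals one inside $S_\rho$, vanishes outside $S_{2\rho}$, and satisfies
$|\nabla\zeta|=\OO(\rho^{-1})$. We set
\[ \theta=\zeta\,\chi\,F\psi\,,\qquad
I=\int_M\eta\,\zeta\,\chi\,|F\psi|^2\,d\mu=\int_M(\eta\theta,F\psi)\,d\mu\,. \]
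The spinor-valued two-form $\theta$ is Lipschitz and compactly supported. In
particular, $I$ is finite. In view of~(\ref{conn}), the Ricci identity reads
\[ F_{ij}\psi \;=\; (\nabla_i\omega_j+H_i\,\omega_j)
-(\nabla_j\omega_i+H_j\,\omega_i)\;. \]
We insert it into $I$, use the antisymmetry of $\theta$, and integrate by
parts. With the Schwarz inequality and~(\ref{energy}), this gives
\begin{equation}\label{s1}
I \;=\; 2\sum_{i,j}\int_M\big((H_i-\nabla_i)(\eta\theta)_{ij},\,
\omega_j\big)\,d\mu
\;\lesssim\; \Big(\big\|\eta\,|h|\,\theta\big\|_2
+\|\nabla(\eta\theta)\|_2\Big)\sqrt{E}\;.
\end{equation}

To move $\eta$ past the derivative, we use the identity familiar from
Caccioppoli's inequality,
\[ |\nabla(\eta\theta)|^2 \;=\; \eta^2\,|\nabla\theta|^2
+g\big(\nabla\eta,\nabla(\eta\,|\theta|^2)\big)\;. \]
Since $0\leq\zeta\chi\leq1$, we have $\int_M\eta\,|\theta|^2\,d\mu\leq I$, and
integration yields
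\begin{equation}\label{s2}
\|\nabla(\eta\theta)\|_2^2
\;=\; \|\eta\nabla\theta\|_2^2-\int_M(\Delta\eta)\,\eta\,|\theta|^2\,d\mu
\;\leq\; \|\eta\nabla\theta\|_2^2+A\,I\;.
\end{equation}

On $\{\chi=0\}$, both $\theta$ and $\nabla\theta$ vanish almost everywhere. On
$\{\chi>0\}$, the product rule, (\ref{dF}) and Lemmas~\ref{cutoff}
and~\ref{pointwise} show that
\begin{align*}
|h||\theta|+|\nabla\theta| \;&\leq\;
\big(|h|+|\nabla\zeta|+|\nabla\chi|\big)\,|F\psi|
+|(\nabla F)\psi|+|F\,\nabla\psi| \\
&\lesssim\; Q+|\RM|\,|\omega|+|\RM|\,|\nabla\zeta|\;.
\end{align*}
We multiply by $\eta$ and take $L^2$-norms. Using $\eta|\RM|\leq A$
and~(\ref{energy}), we find
\begin{equation}\label{s3}
\big\|\eta\,|h|\,\theta\big\|_2+\|\eta\nabla\theta\|_2
\;\lesssim\; B+A\sqrt{E}+\delta_\rho\,,\qquad
\delta_\rho:=\big\|\eta\,|\RM|\,\nabla\zeta\big\|_2\,.
\end{equation}
Together, (\ref{s1}), (\ref{s2}) and~(\ref{s3}) give
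\[ I \;\lesssim\; A\,E+(B+\delta_\rho)\sqrt{E}+\sqrt{A\,E\,I}\;, \]
and by Young's inequality the last term can be absorbed into the left side.
Finally, $|\RM|=\OO(r^{-3})$ by~(\ref{gc}) and Definition~\ref{defaf}, while
$\nabla\zeta$ is supported in an annulus of volume $\OO(\rho^3)$. Hence
$\delta_\rho=\OO(\rho^{-5/2})$, and the claim follows from Fatou's lemma as
$\rho\to\infty$. \QED

\noindent{\em Proof of Theorem~\ref{main}.}
The volume of $U$ is bounded in Lemma~\ref{volume}. On $M\setminus U$ we have
$\chi\geq\frac12$, so that $|\RM|^2\leq200\,\chi\,|F\psi|^2$ by
Lemma~\ref{pointwise}. Now~(\ref{mainest}) follows from Lemma~\ref{parts}. \QED

\begin{Remark}\label{unbounded}{\em
The theorem also holds for unbounded $\eta\geq0$. Boundedness was used only to
get $\delta_\rho\to0$, for which $\eta=\OO(r^2)$ suffices, and this growth
bound follows from $|\Delta\eta|\leq A$. Indeed, choose $r_0$ such that
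$\Delta r^2\geq1$ for $r\geq r_0$. For large $a$, the function
$\eta-a\,(r^2-r_0^2)$ is superharmonic for $r\geq r_0$, non-negative on
$S_{r_0}$ and negative on $S_{2r_0}$. By the minimum principle,
$\min_{S_\rho}\eta\leq a\rho^2$ for all $\rho\geq2r_0$. The Harnack
inequality~\cite[Theorems~8.17 and~8.18]{GT} on the rescaled annuli
$\{\rho/2<r<2\rho\}$ gives
$\max_{S_\rho}\eta\leq C\,(\min_{S_\rho}\eta+A\rho^2)$ with $C$ independent of
$\rho$.}
\end{Remark}

\appendix
\section{Counterexamples to the Printed Statement}
This appendix is not needed for the proof. It shows that Corollary~\ref{cor}
becomes false if $\mu(U)^{1/3}$ is replaced by $\mu(U)$, or $\|\eta Q\|_2$ by
$\sup_M(\eta Q)$, or both.

Our examples are metrics $g$ on $M=\R^3$ with scalar curvature $s>0$. For such
a metric, the Einstein tensor of $-dt^2+g+t^2\,(\frac s4\,g-\mbox{Ric})$ at
$t=0$ is $\frac s2\,dt^2$. Hence the dominant energy condition holds in a
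neighborhood $N$ of the slice $\{t=0\}$, and this slice has $h\equiv0$.
Consequently, $L=3$ satisfies~(\ref{Lcond}), the last term in~(\ref{fkest}) is
absent, $|\RM|=|R|$ and $Q=|\nabla R|$.

Under the rescaling $g\to\lambda^2g$, the constant $k$ is unchanged, $E$ is
multiplied by $\lambda$, and every term of~(\ref{fkest}) is multiplied by
$\lambda^{-1}$. The printed expressions scale differently. If they are applied
to $\lambda^2g$ and the result is written in terms of $g$, the volume bound and
the second term of~(\ref{fkest}) become
\begin{equation}\label{scaled}
\mu(U)\leq\lambda^{-2}\,c_1\,3^6\,\frac{4\pi E}{k^2}
\qquad\mbox{and}\qquad
3\,c_3\,\lambda^{-3/2}\,\sup_M(\eta\,|\nabla R|)\,\sqrt{E}\;,
\end{equation}
respectively. In both examples we use the function $v=(1+|x|^2)^{-1/2}$, whose
Euclidean Laplacian is $-3v^5$.

\medskip\noindent{\em The volume bound.}
The metric $g_\varepsilon=(\varepsilon+v)^4\,\delta$ has $s>0$ and $k>0$. It is
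asymptotically flat in the coordinates $\varepsilon^2x$, with
$E=2\varepsilon$. We take $\eta=e^{-|x|^2}$. The coefficients of
$g_\varepsilon$ and $g_\varepsilon^{-1}$ and their derivatives grow at most
polynomially in $x$, uniformly for $\varepsilon\leq1$. Thus the right side
of~(\ref{fkest}) is $\OO(\sqrt\varepsilon)$. On the other hand,
$g_\varepsilon$ converges locally smoothly to the round metric $v^4\delta$, so
that $\int_M\eta\,|R|^2\,d\mu$ stays bounded away from zero. For a fixed small
$\varepsilon$, the inequality~(\ref{fkest}) therefore fails for every $U$ of
sufficiently small measure. This is incompatible with the volume bound
in~(\ref{scaled}) for large $\lambda$.

\medskip\noindent{\em The supremum.}
Choose a non-zero $f\in C_c^\infty(\R^3)$, so that
$\partial_1\partial_2\partial_3f\not\equiv0$. Let $\gamma$ be the symmetric
tensor with $\gamma_{12}=\partial_3f$, $\gamma_{13}=-\partial_2f$ and
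$\gamma_{23}=\gamma_{11}=\gamma_{22}=\gamma_{33}=0$. It is trace-free and
satisfies $\sum\partial_i\partial_j\gamma_{ij}=0$. Hence the scalar curvature
of $\delta+\varepsilon\gamma$ is $\OO(\varepsilon^2)$, and it vanishes outside
the support of $f$. For a fixed large $a$ and all small $\varepsilon$, the
metric
\[ g_\varepsilon=(1+a\,\varepsilon^2v)^4\,(\delta+\varepsilon\gamma) \]
thus has $s>0$. Its isoperimetric constant is bounded below uniformly in
$\varepsilon$, and
\[ E=2a\,\varepsilon^2\,,\qquad \sup_M\,(|R|+|\nabla R|)=\OO(\varepsilon)\,,
\qquad |R_{1212}|=\varepsilon\,|\partial_1\partial_2\partial_3f|
+\OO(\varepsilon^2)\,. \]
We take $\eta\equiv1$ and $\lambda=\varepsilon^{-1}$. Either form of the volume
bound gives $\mu(U)\to0$ as $\varepsilon\to0$, so the left side
of~(\ref{fkest}) is at least a positive multiple of $\varepsilon^2$. With the
second term as in~(\ref{scaled}), the right side is $\OO(\varepsilon^3)$, a
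contradiction.

\end{document}
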